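# Maximally Collapsed Manifolds With Ricci Bounded Covering Geometry: A Proof by Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Huang–Kong–Rong–Xu that a manifold with Ricci curvature bounded below, non-collapsed universal cover and small diameter is diffeomorphic to an infra-nilmanifold. We obtain an almost flat metric by averaging the squared distance function of the universal cover. The construction uses only calculus. It replaces the Ricci flow and needs no curvature assumption.

## 0. Introduction

A closed $n$-manifold $M$ is called maximally collapsed if its diameter is small compared with a given curvature bound. When the bound is $|\sec_M|\le 1$, Gromov and Ruh ([Gr], [Ru]) proved that $M$ is an infra-nilmanifold. Small round spheres show that a lower Ricci bound is not enough. Huang, Kong, Rong and Xu ([HKRX]) found that it becomes enough when the Riemannian universal cover $\tilde M$ is not collapsed. The purpose of this paper is to simplify the proof of their theorem.

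**Theorem A** (Maximally collapsed manifolds, [HKRX]). *For all $n$ and $v>0$ there are $\epsilon(n,v),C(n)>0$ with the following property. Let $M$ be a complete $n$-manifold such that, for some $\tilde p\in\tilde M$,*
$$\operatorname{Ric}_M\ge -(n-1),\qquad \operatorname{vol}(B(\tilde p,1))\ge v,\qquad \operatorname{diam}(M)<\epsilon(n,v).$$
*Then $M$ is diffeomorphic to an infra-nilmanifold $N/\Gamma$. Here $N$ is a simply connected nilpotent Lie group, $\Gamma<N\rtimes\operatorname{Aut}(N)$ is discrete, and $[\Gamma:\Gamma\cap N]\le C(n)$.*

We know of three earlier proofs. Each uses Cheeger–Colding theory to see that small balls in $\tilde M$ are almost Euclidean, and each needs several further deep results.

The proof in [HKRX] produces an almost flat metric by Ricci flow and applies the Gromov–Ruh theorem. It relies on the isoperimetric inequality of Cavalletti–Mondino ([CM]), on Perelman's pseudo-locality theorem for non-compact manifolds ([Pe], [CTY]), and on a distance distortion estimate for the flow ([CRX]).

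The proofs of Rong ([Ro]) and Wang ([Wa]) avoid the Gromov–Ruh theorem, and Wang's also treats RCD spaces. Both use the generalized Margulis lemma ([KW]) and the regularity theory of [CJN]. Rong then glues torus bundles found by successive blow-ups, while Wang applies the structure theorem for approximate groups ([BGT]).

We keep the first and last steps of [HKRX], and replace all the analysis between them by the following result, which we prove from scratch. Let $B^n(r)$ be the $r$-ball about $0$ in $\mathbb R^n$. A point $x$ is called $(\delta,\rho)$-*Reifenberg* if
$$d_{GH}(B(x,r),B^n(r))<\delta r\qquad\text{for all }0<r\le\rho .$$

**Theorem B** (Smoothing). *There are $\delta(n),c(n)>0$ with the following property. Let $(M,g)$ be a closed $n$-manifold such that every point of $\tilde M$ is $(\delta,\rho)$-Reifenberg, where $\delta\le\delta(n)$. Then $M$ has a smooth Riemannian metric $h$ with*
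$$|\sec_h|\le c(n)\,\delta\rho^{-2},\qquad \operatorname{diam}(M,h)\le 2\operatorname{diam}(M,g)+\rho .$$

*Remark 0.1.* Theorem B has no curvature hypothesis. Consequently the conclusion of Theorem A holds for every closed $M$ whose universal cover consists of $(\delta,\operatorname{diam}M)$-Reifenberg points, with $\delta$ small depending only on $n$.

Here is the idea of the construction. Given probability measures $\mu_x$ depending smoothly on $x\in\tilde M$, put
$$h(\xi,\xi)=-\frac12\iint d(y,z)^2\,d(\partial_\xi\mu)(y)\,d(\partial_\xi\mu)(z).$$
Suppose that $d(y,z)=|f(y)-f(z)|$ for a map $f$ into $\mathbb R^n$. Expanding the square shows that $h$ is the pullback of the Euclidean metric by the barycenter map $F(x)=\int f\,d\mu_x$. Thus $h$ is flat wherever it is non-degenerate, *whatever the measures are*. If $f$ is only an almost isometry, crude bounds on $\mu$ still make $h$ almost flat. Bump functions for this almost flat geometry then satisfy the same crude bounds at a larger scale, so we can iterate. Errors do not accumulate, because every step uses the original distance $d$.

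*Remark 0.2.* The closest precedents for Theorem B are the intrinsic Reifenberg theorem of Cheeger–Colding ([CC, Appendix 1]), from which we take the idea of induction on scales, and the theorem of Fefferman–Ivanov–Kurylev–Lassas–Narayanan ([FIKLN]). The latter approximates a space that is almost Euclidean at one scale by a manifold with a curvature bound of the above form. Both constructions glue charts chosen along a net, and these choices need not respect the deck group. Our formulas are automatically invariant.

The expansion of the square used above is Schoenberg's ([Sc]), and it underlies classical multidimensional scaling. Defining a metric through a family of bump functions is the embedding method of [Ab] and [PWY], where the $L^2$ inner product is used in place of Schoenberg's form.

Section 1 states the two classical theorems we quote and records an elementary estimate. Section 2 contains the proofs of Theorems A and B. The Appendix, which is not needed for either theorem, shows that $h$ is bi-Hölder close to $g$.

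## 1. Preliminaries

Manifolds are connected, and $n\ge2$, the case $n=1$ being trivial.

### a. Almost flat manifolds

**Theorem 1.1** ([Gr], [Ru]). *There are $\epsilon_0(n),C(n)>0$ such that every closed Riemannian $n$-manifold with $\max|\sec|\cdot\operatorname{diam}^2<\epsilon_0(n)$ is diffeomorphic to an infra-nilmanifold $N/\Gamma$ with $[\Gamma:\Gamma\cap N]\le C(n)$.*

### b. Ricci limit spaces

**Theorem 1.2** ([CC], [Co]). *Let $(X_i,p_i)$ be complete $n$-manifolds with $\operatorname{Ric}\ge-(n-1)$.*

(1.2.1) *If $\operatorname{vol}(B(p_i,1))\ge v>0$, then a subsequence has a pointed Gromov–Hausdorff limit containing a point $y$ with $d_{GH}(B(y,s),B^n(s))=o(s)$ as $s\to0$.*

(1.2.2) *If $r_i\to0$, then $d_{GH}(B(p_i,r_i),B^n(r_i))=o(r_i)$ if and only if $\operatorname{vol}(B(p_i,r_i))/\operatorname{vol}(B^n(r_i))\to1$.*

The first statement is the existence of a regular point in a non-collapsed limit ([CC]). The second is Colding's volume convergence theorem together with its converse ([Co]).

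### c. A bilinear form on measures

Let $(X,d)$ be a complete Riemannian manifold. A map $f$ from a subset of $X$ to $\mathbb R^n$ is an *$a$-isometry* if
$$\big||f(y)-f(z)|-d(y,z)\big|\le a$$
for all $y,z$ in its domain. It need not be continuous.

We write $\|\sigma\|$ for the total variation of a signed measure $\sigma$. For compactly supported signed measures $\sigma,\tau$ of total mass zero, set
$$\langle\sigma,\tau\rangle=-\frac12\iint d(y,z)^2\,d\sigma(y)\,d\tau(z).$$

**Lemma 1.3.** *Let $f:B(p,R)\to\mathbb R^n$ be a Borel $a$-isometry, $a\le R$. On measures of total mass zero supported in $B(p,R)$, the bilinear form*
$$E_f(\sigma,\tau)=\langle\sigma,\tau\rangle-\Big(\int f\,d\sigma\Big)\cdot\Big(\int f\,d\tau\Big)$$
*satisfies $|E_f(\sigma,\tau)|\le 3aR\,\|\sigma\|\,\|\tau\|$.*

*Proof.* Since both masses are zero, $|f(y)|^2$ and $|f(z)|^2$ integrate to zero against $d\sigma(y)\,d\tau(z)$. Hence
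$$E_f(\sigma,\tau)=\frac12\iint\big(|f(y)-f(z)|^2-d(y,z)^2\big)\,d\sigma(y)\,d\tau(z).$$
The integrand has absolute value at most $a(4R+a)\le5aR$. ∎

### d. The Euclidean mollifier

Fix a smooth function $\phi\ge0$ on $\mathbb R$, supported in $(-\frac14,\frac14)$, with $\int_{\mathbb R^n}\phi(|z|^2)\,dz=1$. The measure
$$\nu^r_x=r^{-n}\phi(|x-z|^2/r^2)\,dz$$
is a probability measure on $\mathbb R^n$ with barycenter $x$. Derivatives of a family of measures are always taken in the parameter $x$. Put
$$K=1+\max_{|\alpha|\le3}\|\partial^\alpha\nu^1_x\|,\qquad L=40nK^2 .$$
These constants depend only on $n$. By scaling, and by differentiating the barycenter,
$$\|\partial^\alpha\nu^r_x\|\le(K-1)r^{-|\alpha|}\quad(|\alpha|\le3),\qquad \int z\,d(\partial_i\nu_x^r)(z)=e_i, \tag{1.4}$$
where $e_1,\dots,e_n$ is the standard basis.

## 2. Proof of Theorems A and B

### a. Proof of Theorem A from Theorem B

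The curvature and volume assumptions enter only through the next lemma. The observation comes from [HKRX], and we include a proof.

**Lemma 2.1.** *Given $n,v,\delta>0$, there is $\epsilon>0$ such that the following holds. If $M$ satisfies the Ricci and volume assumptions of Theorem A and $\ell=\operatorname{diam}(M)<\epsilon$, then every point of $\tilde M$ is $(\delta,\ell)$-Reifenberg.*

*Proof.* Otherwise there are such manifolds $M_i$ with diameters $\ell_i\to0$, points $x_i\in\tilde M_i$ and radii $r_i\le\ell_i$ with
$$d_{GH}(B(x_i,r_i),B^n(r_i))\ge\delta r_i. \tag{2.1.1}$$
Pass to a limit of $(\tilde M_i,\tilde p_i)$ and take $y$ as in (1.2.1). Every orbit of the deck group is $\ell_i$-dense, so after moving $x_i$ within its orbit we may assume that $x_i\to y$.

If $s_i\to0$ slowly enough, then $s_i\ge\ell_i$ and $d_{GH}(B(x_i,s_i),B^n(s_i))=o(s_i)$. Let $V(r)$ be the volume of an $r$-ball in hyperbolic $n$-space. The Bishop–Gromov inequality and (1.2.2) give
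$$1\ge\frac{\operatorname{vol}(B(x_i,r_i))}{V(r_i)}\ge\frac{\operatorname{vol}(B(x_i,s_i))}{V(s_i)}\longrightarrow1 .$$
By the other implication in (1.2.2), this contradicts (2.1.1). ∎

*Proof of Theorem A.* Fix $\delta\le\delta(n)$ with $9c(n)\delta<\epsilon_0(n)$, and let $\epsilon(n,v)$ be given by Lemma 2.1. Theorem B, with $\rho=\operatorname{diam}(M)$, gives a metric $h$ on $M$ such that
$$\max|\sec_h|\cdot\operatorname{diam}(M,h)^2\le c(n)\delta\rho^{-2}(3\rho)^2<\epsilon_0(n).$$
Theorem 1.1 now gives the conclusion, with $C(n)$ independent of $v$. ∎

### b. Proof of Theorem B

Let $M$ be as in Theorem B, and let $X=\tilde M$, with distance $d$. "Invariant" means invariant under the deck group. The constants in $O(1)$ and $O(\delta)$ depend only on $n$, $\phi$ and $L$, hence only on $n$. Throughout, $\delta$ is small in terms of these constants.

Consider a family of probability measures $\mu_x=k(x,\cdot)\,d\mathrm{vol}$, $x\in X$, where $k$ is a smooth invariant function on $X\times X$ that vanishes when $d(x,z)$ is large. The derivatives of $\mu_x$ have total mass zero, so we can define
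$$h(\xi,\zeta)=\langle\partial_\xi\mu,\partial_\zeta\mu\rangle,\qquad D(x,z)=\langle\mu_x-\mu_z,\mu_x-\mu_z\rangle .$$
The symmetric tensor $h$ and the function $D$ are invariant. They are smooth, because all derivatives fall on $k$.

**Definition 2.2.** Such a family is an *$r$-mollifier* if the following two conditions hold.

(2.2.1) $k(x,z)=0$ whenever $d(x,z)>r$.

(2.2.2) Around each $p\in X$ there are coordinates in which, at the point $p$,
$$\|\partial^\alpha\mu\|\le Kr^{-|\alpha|}\quad(|\alpha|\le3),\qquad (h_{ij})\ge\tfrac12I .$$

In particular $h$ is then a Riemannian metric. If distances and coordinates are multiplied by $\lambda$, an $r$-mollifier becomes a $\lambda r$-mollifier, and $h$ and $D$ are multiplied by $\lambda^2$. We may therefore normalize $r=1$ when convenient.

The first lemma starts the induction.

**Lemma 2.3.** *For all sufficiently small $r$, depending on $M$, there is an $r$-mollifier with $\frac12g\le h\le2g$.*

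*Proof.* For $r$ below the injectivity radius of $M$, let $\mu_x$ be the measure $\phi(d(x,\cdot)^2/r^2)\,d\mathrm{vol}$ divided by its mass. This family is smooth and invariant, and satisfies (2.2.1).

Rescale distances by $r^{-1}$ and take normal coordinates at $p$. As $r\to0$, the rescaled metric and its squared distance function converge smoothly on compact sets to the Euclidean ones. The convergence is uniform in $p$ because $M$ is compact. Thus $\|\partial^\alpha\mu-\partial^\alpha\nu^1\|\to0$ at $p$ for $|\alpha|\le 3$. By (1.4), and by Lemma 1.3 applied to the coordinate map, $(h_{ij}(p))\to I$. Hence (2.2.2) and $\frac12g\le h\le2g$ hold for small $r$. ∎

The second lemma shows that every mollifier has an almost flat metric.

**Lemma 2.4.** *Let $\mu$ be an $r$-mollifier with $5Lr\le\rho$, and rescale so that $r=1$. For each $p\in X$ there are an open set $U\supset B(p,2L)$ and a diffeomorphism $F:U\to B^n(3L)$, with $F(p)=0$, such that in the coordinates $F$:*

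(2.4.1) *$F$ is a $3$-isometry.*

(2.4.2) *$(h_{ij})-I$ and its derivatives up to order two are $O(\delta)$ on $U$.*

(2.4.3) *$D(x,z)-|F(x)-F(z)|^2$ and its $x$-derivatives up to order three are $O(\delta)$ on $U\times U$.*

*Proof.* The Reifenberg condition gives a $10L\delta$-isometry $B(p,5L)\to\mathbb R^n$. Making it constant on the pieces of a fine finite Borel partition, we get a Borel $\eta$-isometry $f$, with $\eta=11L\delta\le\frac13$. Define the smooth map
$$F(x)=\int f\,d\mu_x,\qquad x\in B(p,4L).$$
By (2.2.1), $|F-f|\le1+\eta$. So $F$ is a $(2+3\eta)$-isometry, which gives (2.4.1). Translate $f$ so that $F(p)=0$. Then $|f|\le6L$.

Fix $x\in B(p,4L)$ and use the coordinates given by (2.2.2) at $x$. At that point,
$$|\partial^\alpha F|=\Big|\int f\,d(\partial^\alpha\mu)\Big|\le6LK\quad(|\alpha|\le3),$$
and by Lemma 1.3,
$$(\partial_iF\cdot\partial_jF)=(h_{ij})+O(\delta)\ge\tfrac14I .$$
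So $F$ is a local diffeomorphism at $x$, and the first three derivatives of its local inverse at $F(x)$ are $O(1)$.

From now on we use $F$ itself as local coordinates. By the chain rule,
$$\|\partial^\alpha\mu_x\|=O(1)\qquad(|\alpha|\le3,\ x\in B(p,4L)). \tag{2.4.4}$$
In these coordinates $\int f\,d(\partial_i\mu_x)=\partial_iF=e_i$. The definition of $E_f$ therefore gives
$$h_{ij}(x)-e_i\cdot e_j=E_f(\partial_i\mu_x,\partial_j\mu_x),$$
$$D(x,z)-|F(x)-F(z)|^2=E_f(\mu_x-\mu_z,\mu_x-\mu_z).$$
The bilinear form $E_f$ does not depend on $x$, and its norm is $O(\delta)$ by Lemma 1.3. The Leibniz rule and (2.4.4) now give the estimates in (2.4.2) and (2.4.3) throughout $B(p,4L)$.

It remains to choose $U$. Let $W=F^{-1}(B^n(3L))$. By (2.4.1),
$$B(p,2L)\subset W\subset\bar B(p,3L+3),$$
and the last set is a compact subset of $B(p,4L)$. Hence $F:W\to B^n(3L)$ is a proper local diffeomorphism, and so a covering map. Since $B^n(3L)$ is simply connected, $F$ maps each component of $W$ diffeomorphically onto it. Let $U$ be the component containing the connected set $B(p,2L)$. ∎

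The third lemma is the inductive step.

**Lemma 2.5.** *If $\mu$ is an $r$-mollifier with $5Lr\le\rho$, then there is an $Lr$-mollifier $\mu'$. Its metric $h'$ satisfies $\frac12h\le h'\le2h$.*

*Proof.* Rescale so that $r=1$. We copy the formula for $\nu^L$, using $D$ as the squared distance and the volume of $h$ as the measure:
$$\omega_x=L^{-n}\psi(x,\cdot)\,d\mathrm{vol}_h,\qquad
\psi(x,z)=\begin{cases}\phi(D(x,z)/L^2),&d(x,z)<L,\\ 0,&d(x,z)\ge L.\end{cases}$$
This family is invariant.

If $x,z$ lie in one chart $U$ of Lemma 2.4 and $d(x,z)\ge L-1$, then
$$D(x,z)\ge(L-4)^2-O(\delta)>L^2/4,$$
so $\phi(D(x,z)/L^2)=0$. Any two points at distance less than $L$ lie in such a chart. It follows that $\psi$ vanishes wherever $d\ge L-1$, that $\psi$ is smooth, and that $\psi=\phi(D/L^2)$ on each $U\times U$.

Fix $p$, and identify its chart $U$ with $B^n(3L)$ by $F$. For $x\in B(p,1)$, both $\omega_x$ and $\nu^L_x$ are supported in $U$. Their Lebesgue densities are
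$$L^{-n}\phi(D(x,z)/L^2)\sqrt{\det(h_{ij}(z))}\qquad\text{and}\qquad L^{-n}\phi(|x-z|^2/L^2).$$
By (2.4.2) and (2.4.3), the difference of these densities and its first three $x$-derivatives are $O(\delta)$, uniformly in $z$. Integrating in $z$ shows that the same holds for $\omega_x(X)-1$.

Since $p$ is arbitrary, $\mu'_x=\omega_x/\omega_x(X)$ is a smooth invariant family of probability measures on $X$, and it satisfies (2.2.1) at scale $L$. At $p$,
$$\|\partial^\alpha\mu'-\partial^\alpha\nu^L\|=O(\delta)\qquad(|\alpha|\le3).$$
For small $\delta$, (1.4) then gives, at $p$,
$$\|\partial^\alpha\mu'\|\le KL^{-|\alpha|}\quad(|\alpha|\le3),\qquad \int F\,d(\partial_i\mu')=e_i+O(\delta).$$

The measures $\partial_i\mu'$ at $p$ are supported in $B(p,L)$. Apply Lemma 1.3 on this ball to the $3$-isometry $F$. Since $L=40nK^2$,
$$|h'_{ij}(p)-e_i\cdot e_j|\le 9L\Big(\frac KL\Big)^2+O(\delta)=\frac9{40n}+O(\delta)\le\frac1{4n}.$$
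Thus $\frac34I\le(h'_{ij}(p))\le\frac54I$, which completes the verification of (2.2.2). Together with (2.4.2), it also gives $\frac12h\le h'\le2h$. ∎

*Proof of Theorem B.* Put $r_j=L^{-j-1}\rho/5$ for $j\ge0$. By Lemma 2.3 there is an $r_m$-mollifier for some large $m$. Applying Lemma 2.5 repeatedly gives $r_j$-mollifiers, with metrics $h_j$, for $j=m,m-1,\dots,0$. The smallness required of $\delta$ is the same at every step, so it does not depend on $m$.

Let $h=h_0$. By (2.4.2),
$$|\sec_h|\le O(\delta)\,r_0^{-2}\le c(n)\,\delta\rho^{-2}.$$

Suppose that $d(x,y)\le Lr_j$. In the chart of Lemma 2.4 centered at $x$, the straight segment from $x$ to $y$ has Euclidean length at most $(L+3)r_j$. So (2.4.2) gives
$$d(x,y)\le Lr_j\quad\Longrightarrow\quad d_{h_j}(x,y)\le2Lr_j. \tag{2.6}$$
For arbitrary $x,y\in X$, cut a minimizing $g$-geodesic into $\lceil d(x,y)/(Lr_0)\rceil$ pieces of length at most $Lr_0$. By (2.6) with $j=0$,
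$$d_h(x,y)\le2d(x,y)+2Lr_0\le 2d(x,y)+\rho .$$
Since $h$ is invariant, it descends to a metric on $M$ with the required curvature and diameter bounds. ∎

## Appendix

The fibration theorems of [HKRX], which we do not reprove, also use a bi-Hölder estimate for the Ricci flow, credited there to Bamler and Wilking. Our construction gives an estimate of the same kind.

**Proposition.** *Let $0<\theta<1$, and normalize $\rho=5$. If the constants in Theorem B are allowed to depend also on $\theta$, then $h$ can be chosen so that, for some $c=c(n,\theta)$,*
$$c^{-1}d(x,y)^{1+\theta}\le d_h(x,y)\le c\,d(x,y)^{1-\theta}\qquad\text{for all }x,y\in\tilde M\text{ with }d(x,y)\le1 .$$

*Proof.* The proof of Theorem B works for any fixed $L\ge40nK^2$, with constants depending on $L$. Choose $L$ so that also $L^\theta\ge2$. Now $Lr_j=L^{-j}$, and Lemma 2.5 gives
$$L^{-j\theta}d_{h_j}\le d_h\le L^{j\theta}d_{h_j}\qquad(0\le j\le m).$$

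If $d(x,y)\ge Lr_j$, then every path from $x$ to $y$ has an initial piece in $\bar B(x,Lr_j)$ that ends at distance $Lr_j$ from $x$. In the chart centered at $x$, this piece has Euclidean length at least $(L-3)r_j$. Hence $d_{h_j}(x,y)\ge\frac12Lr_j$.

Write $t=d(x,y)$. If $L^{-j-1}\le t\le L^{-j}$ with $0\le j<m$, apply this lower bound at scale $r_{j+1}$ and (2.6) at scale $r_j$. We get
$$\tfrac12(t/L)^{1+\theta}\le\tfrac12L^{-(j+1)(1+\theta)}\le d_h(x,y)\le2L^{-j(1-\theta)}\le2(Lt)^{1-\theta}.$$
If $0<t\le L^{-m}$, then $L^{m\theta}\le t^{-\theta}$, and $\frac12t\le d_{h_m}(x,y)\le2t$ by Lemma 2.3. Hence $\frac12t^{1+\theta}\le d_h(x,y)\le2t^{1-\theta}$. ∎
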